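\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\gb}{\overline{\mathfrak{g}}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}[section]

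\title{The Gerstenhaber problem\\ for representations of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a representation of a connected reductive group $G$ over a field of characteristic zero. The vectors sent to zero by a given one-parameter subgroup form a linear subspace of the null cone. Gerstenhaber's theorem and its structured versions say that, in adjoint representations and a few others, the largest linear subspaces of the null cone are of this kind.

We show that this is a general phenomenon. The dimension bound holds as soon as the roots of $G$ are weights of $V$. The full theorem holds if, moreover, $V$ is orthogonal or these weights have multiplicity at least two. It also holds whenever the highest weights of $V$ are far enough from the walls, and thus for almost every irreducible representation of $G$. Over an algebraically closed field, we determine exactly which irreducible representations of adjoint simple groups satisfy it: the exceptions are one representation of type $G_2$ and one family of type $C$.
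\end{abstract}

\noindent\emph{AMS Classification:} 15A30, 14L24, 20G05.

\smallskip
\noindent\emph{Keywords:} Gerstenhaber theorem, Null cone, Reductive groups, Hilbert--Mumford criterion, Dimension.

\section{Introduction}

\subsection{Notation}

We fix a field $\F$ of characteristic zero, a connected reductive group $G$ over $\F$ with Lie algebra $\g$, and a finite-dimensional rational representation $V$ of $G$ over $\F$. The group need not be split. A bar denotes extension of scalars to an algebraic closure $\Fb$. We call $V$ \textbf{orthogonal} when it carries an invariant non-degenerate symmetric bilinear form.

A vector is \textbf{nilpotent} when all homogeneous invariant polynomials of positive degree vanish on it. The nilpotent vectors form the \textbf{null cone}, and a linear subspace contained in it is a \textbf{nilpotent subspace}. As $\F$ is infinite, $\Lb$ is nilpotent whenever $L$ is.

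A cocharacter $\lambda:\mathbb{G}_m\to G$ grades $V$ by the spaces
$$V_j(\lambda):=\{v\in V : \lambda(t)v=t^jv \text{ for all } t\}.$$
The symbols $V_{>j}(\lambda)$, $V_{\geq j}(\lambda)$, $\g_{<0}(\lambda)$ and so on denote the corresponding sums, and $P_\lambda$ is the parabolic subgroup with Lie algebra $\g_{\geq0}(\lambda)$. The subspaces $V_{>0}(\lambda)$, with $\lambda$ defined over $\F$, are nilpotent. We call them \textbf{standard}, and we put
$$d(V):=\max_\lambda\,\dim V_{>0}(\lambda).$$

Unless another torus is named, roots and weights refer to a maximal torus $T$ of $G$ over $\Fb$. We write $\Phi$ for the root system, $\Vb^\chi$ for the weight space of $\chi$, and $x_\alpha$ for a non-zero vector of $\gb^\alpha$. Finally,
$$m(V):=\min_{\alpha\in\Phi}\ \sum_{j\geq1}\dim\Vb^{j\alpha}.$$
Thus $m(V)\geq1$ if and only if every root is a weight of $V$. We assume $\Phi\neq\emptyset$; for a torus, every nilpotent subspace lies in a standard one.

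\subsection{The problem}

By the Hilbert--Mumford criterion, each nilpotent vector lies in a standard subspace. A nilpotent subspace need not do so, as the non-triangularizable planes of nilpotent $3$ by $3$ matrices show. The Gerstenhaber problem asks for the largest nilpotent subspaces, and the expected answer is the following.

\begin{Def}
A nilpotent subspace is \textbf{optimal} if no nilpotent subspace has larger dimension. We say that $V$ has the \textbf{Gerstenhaber property} if all its optimal subspaces are standard. They then have dimension $d(V)$.
\end{Def}

The model result concerns the adjoint representation.

\begin{theo}[See \cite{G1,MR,DKK}]\label{known}
If $\F$ is algebraically closed, then the optimal subspaces of $\g$ are the nilradicals of the Borel subalgebras.
\end{theo}

The case of $\GL_n$ is Gerstenhaber's theorem \cite{G1}. For complex semisimple Lie algebras the dimension bound is due to Meshulam and Radwan \cite{MR}. Draisma, Kraft and Kuttler \cite{DKK} settled the case of equality and also treated positive characteristic. Subspaces of a given orbit closure were bounded by Gerstenhaber \cite{G4} for $\GL_n$, and by Panyushev and Yakimova \cite{PY} for all semisimple Lie algebras.

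The \emph{structured} Gerstenhaber problem concerns the isometry group of a symmetric or alternating form, acting on symmetric or alternating endomorphisms. Kokol Bukov\v{s}ek and Omladi\v{c} \cite{BO} solved it for complex symmetric matrices, and de Seguins Pazzis \cite{dSP1,dSP2} dealt with forms of arbitrary Witt index. The Gerstenhaber property holds in all four cases, but the proofs differ from one case to another and depend on the multiplication of matrices.

For general representations, Kraft and Wallach \cite{KW} and Losik, Michor and Popov \cite{LMP} studied when \emph{every} nilpotent subspace lies in a standard one. This is true for almost all representations of $\SL_2$, and it already fails for $\mathfrak{sl}_3$. Our purpose is to show that the \emph{largest} nilpotent subspaces are nevertheless standard in great generality. The first result is an inequality, and it requires no self-duality.

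\begin{theo}\label{bound}
Assume that every root is a weight of $V$, and let $L$ be a nilpotent subspace of $V$. Then $\dim L\leq d(V)$. More precisely, some cocharacter $\lambda$ over $\F$ satisfies
$$\dim L+\bigl(m(V)-1\bigr)\codim_L\bigl(L\cap V_{>0}(\lambda)\bigr)\ \leq\ \dim V_{>0}(\lambda).$$
If $L\subset G(\F)\,V_{>0}(\lambda_0)$ for a cocharacter $\lambda_0$ over $\F$, then $\lambda$ can be taken conjugate to $\lambda_0$.
\end{theo}

In particular, a nilpotent subspace that lies in no standard subspace has dimension at most $d(V)-m(V)+1$. For $V=\mathfrak{gl}_n$ over an algebraically closed field, the last assertion is the theorem of \cite{G4} on spaces of bounded Jordan type.

\begin{theo}\label{main}
The representation $V$ has the Gerstenhaber property in each of the following cases:
\begin{enumerate}[(a)]
\item $m(V)\geq2$;
\item $V$ is orthogonal and every root is a weight of $V$;
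\item $\pair{\omega}{\gamma^\vee}\geq|\Phi|+2$ for every highest weight $\omega$ of $\Vb$ and every simple root~$\gamma$.
\end{enumerate}
\end{theo}

Case (b) contains Theorem \ref{known} and, in characteristic zero, both main theorems of \cite{dSP2}. It also solves the structured problem for tensors of any even order: if $(E,b)$ is a non-degenerate quadratic space of any Witt index, it applies to $\SO(b)$ acting on $E^{\otimes 2r}$ and on $\Sym^{2r}E$, for all $r\geq1$. Case (c) covers a set of dominant weights of density one, for every group.

For adjoint simple groups we obtain a complete answer. Fundamental weights $\omega_i$ are numbered as in Bourbaki.

\begin{theo}\label{simple}
Assume that $\F$ is algebraically closed, $G$ is simple of adjoint type, and $V$ is irreducible. Then every nilpotent subspace has dimension at most $d(V)$. The Gerstenhaber property fails exactly in the following cases:
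\begin{enumerate}[(i)]
\item $G$ has type $G_2$ and $\dim V=7$;
\item $G$ has type $C_n$ and $V$ has highest weight $\omega_{2k}$, with $2\leq k\leq n/2$.
\end{enumerate}
In types $A$, $D$ and $E$, the reducible representations have the property too.
\end{theo}

Some hypothesis on $V$ is necessary, as the examples of Section \ref{examples} show. We do not classify all the representations that have the property, and we do not treat positive characteristic.

\subsection{Strategy, and structure of the article}

Each vector of a nilpotent subspace $L$ is destabilized by some flag, so $L$ is covered by a family of standard subspaces. If the family has dimension $\delta$, then $L$ has at most $\delta$ dimensions outside a general member. We show that it also \emph{misses} at least $m(V)\,\delta$ dimensions of that member. Indeed, after a degeneration, the tangent directions of the family become root vectors that stabilize $L$. Each of them excludes from $L$ all the weight vectors that it would carry to a non-zero vector of weight zero.

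Differentiating a moving subspace is a classical device for spaces of matrices of bounded rank. It was applied to nilpotent spaces in \cite[Proposition 2.2]{dSP2}, which was our starting point. Here the whole flag moves, and no product on $V$ is needed.

Section \ref{general} sets up this method. Theorem \ref{bound} and cases (a) and (b) of Theorem \ref{main} follow in Section \ref{roots}, and case (c) in Section \ref{deep}. Section \ref{examples} contains the counterexamples, and Section \ref{adjoint} the proof of Theorem \ref{simple}.

\section{General results on nilpotent subspaces}\label{general}

\subsection{The rational Hilbert--Mumford criterion}

\begin{theo}[Kempf {\cite[Section 4]{Kempf}}]\label{kempf}
Every nilpotent vector of $V$ lies in $V_{>0}(\lambda)$ for some cocharacter $\lambda$ defined over $\F$.
\end{theo}

We may apply this to a basis of a subspace $L$, viewed as one vector of a direct sum of copies of $V$. Hence, if $\Lb\subset\Vb_{>0}(\mu)$ for some cocharacter $\mu$ over $\Fb$, then $L$ lies in a standard subspace.

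Let $S$ be a maximal $\F$-split torus of $G$; all such tori are conjugate under $G(\F)$ \cite[\S20]{Borel}. A cocharacter of $S$ is \textbf{generic} if it is orthogonal to no non-zero weight of $S$ on $V\oplus\g$. The cocharacters of $S$ give only finitely many spaces $V_{>0}(\lambda)$, and each of them is contained in one with $\lambda$ generic. Therefore there is a finite set $\Lambda_0$ of generic cocharacters such that the null cone is
$$\bigcup_{\lambda\in\Lambda_0}G(\F)\,V_{>0}(\lambda).$$

The following fact is well known.

\begin{lemma}\label{zero}
A nilpotent vector of $V$ that is fixed by $S$ is zero. Likewise, a nilpotent vector of $\Vb$ that is fixed by $T$ is zero.
\end{lemma}

\begin{proof}
Let $v\in V^S$ belong to $gV_{>0}(\lambda)$, with $g\in G(\F)$ and $\lambda\in\Lambda_0$. The Bruhat decomposition \cite[\S21]{Borel} gives $g=unp$, where $p\in P_\lambda$, $n$ normalizes $S$, and $u$ is in the unipotent radical of $P_\lambda$. Since $u^{-1}v\in v+V_{>0}(\lambda)$, the component of $u^{-1}v$ in $V^S$ is $v$. But $u^{-1}v$ lies in $nV_{>0}(\lambda)$, a sum of weight spaces of $S$ with non-zero weights. So $v=0$. The second statement is the first one over $\Fb$.
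\end{proof}

\subsection{Initial subspaces}

Let $\mu$ be a cocharacter and $W$ a subspace of a representation $V$. The \textbf{initial term} of a non-zero vector is its non-zero component of lowest degree for $\mu$. The initial terms of the vectors of $W$ span a graded subspace $\ini_\mu W$, whose part of degree $j$ is isomorphic to
$$\bigl(W\cap V_{\geq j}(\mu)\bigr)/\bigl(W\cap V_{>j}(\mu)\bigr).$$
In the Grassmannian, $\ini_\mu W=\lim_{t\to0}\mu(t)W$. Consequently $\ini_\mu W$ is nilpotent if $W$ is, and it lies in every $\mu$-stable subspace that contains $W$.

\subsection{The Covering Lemma}

Given $\lambda$, call a subspace of $\Vb$ \textbf{admissible} if it is stable under $P_\lambda$ and is a sum of weight spaces of a maximal torus of $P_\lambda$. These tori are conjugate in $P_\lambda$, so there are finitely many admissible subspaces.

\begin{lemma}[Covering Lemma]\label{cover}
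Let $\Lambda$ be a finite set of cocharacters over $\F$, and let $L$ be a subspace contained in $\bigcup_{\lambda\in\Lambda}G(\F)V_{>0}(\lambda)$. There exist a $G(\F)$-conjugate $\lambda$ of an element of $\Lambda$, a vector $v\in L\cap V_{>0}(\lambda)$ and a subspace $\fx\subset\gb_{<0}(\lambda)$ such that:
\begin{enumerate}[(i)]
\item $\Lb\subset\fx v+\Vb_{>0}(\lambda)$;
\item $\fx\,(\Lb\cap W)\subset\Lb+W$ for every admissible subspace $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda\in\Lambda$ and a set $\Sigma$ of cosets $gP_\lambda$ with $g\in G(\F)$, put
$$Y(\Sigma):=\bigcup_{gP_\lambda\in\Sigma}L\cap gV_{>0}(\lambda).$$
As $L$ is Zariski dense in the irreducible variety $\Lb$, some $Y(\Sigma)$ is dense in $\Lb$. Fix the corresponding $\lambda$. Among such sets $\Sigma$, choose one whose closure $X$ in $(G/P_\lambda)(\Fb)$ is minimal. Whenever $\Sigma$ is written as a union of two subsets, one of them still has a dense $Y$. Hence $X$ is irreducible.

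Let $X^\circ$ be the dense open set of smooth points $gP_\lambda$ of $X$ at which $\dim(\Lb\cap gW)$ is minimal for every admissible $W$. Then
$$E_W:=\{(gP_\lambda,w) : gP_\lambda\in X^\circ,\ w\in\Lb\cap gW\}$$
is a vector bundle over $X^\circ$. Write $E$ for this bundle when $W=\Vb_{>0}(\lambda)$. By minimality $Y(\Sigma\smallsetminus X^\circ)$ is not dense, so $Y(\Sigma\cap X^\circ)$ is. The projection $E\to\Lb$ is therefore dominant. In characteristic zero, its differential is then surjective on a dense open subset of $E$.

The points $(gP_\lambda,v)$ of $E$ with $g\in G(\F)$ and $v\in L$ are dense in $E$, so one of them lies in this open subset. After conjugating $\lambda$ by $g$, we may assume that $g=1$. Identify a neighbourhood of the base point of $G/P_\lambda$ with the unipotent group whose Lie algebra is $\gb_{<0}(\lambda)$. Let $\fx\subset\gb_{<0}(\lambda)$ be the tangent space of $X$ at $1$.

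In this chart, the points $(u,w)$ of $E_W$ satisfy $w\in\Lb$ and $u^{-1}w\in W$. Hence a tangent vector $(x,\dot w)$ of $E_W$ at $(1,w)$ satisfies
$$\dot w\in\Lb\quad\text{and}\quad\dot w-xw\in W.$$
Every $x\in\fx$ occurs in such a pair, because $E_W$ is a vector bundle. This gives (ii). For the bundle $E$ and $w=v$, every $\dot w\in\Lb$ occurs. This gives (i).
\end{proof}

\subsection{The Degeneration Lemma}\label{setup}

The notation introduced here is kept in the later sections. Let $L$ be a nilpotent subspace. Take $\lambda$, $v$ and $\fx$ from the Covering Lemma, with $\Lambda=\Lambda_0$ unless we say otherwise. Put
$$\delta:=\dim\fx,\qquad e:=\dim\frac{L}{L\cap V_{>0}(\lambda)},\qquad c:=\dim\frac{V_{>0}(\lambda)}{L\cap V_{>0}(\lambda)}.$$
Then, using (i),
\begin{equation}\label{count}
\dim L=\dim V_{>0}(\lambda)+e-c\qquad\text{and}\qquad e\leq\delta\leq|\Phi|/2.
\end{equation}
In particular, $L\subset V_{>0}(\lambda)$ if $\delta=0$.

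Choose $T$ so that it contains the image of $\lambda$. Fix a cocharacter $\tau$ of $T$ that takes distinct values on distinct weights of $\Vb\oplus\gb$. For a cocharacter $\mu$ of $T$, set
$$L_\mu:=\ini_\tau\ini_\mu\Lb\qquad\text{and}\qquad\fx_\mu:=\ini_\tau\ini_\mu\fx.$$
These subspaces are $T$-stable, and $L_\mu$ is nilpotent. Applying $\ini_\tau$ does not change the dimensions of the $\mu$-graded parts. Hence $L_\lambda\cap\Vb_{>0}(\lambda)$ has codimension $c$ in $\Vb_{>0}(\lambda)$. Also
$$\fx_\lambda=\bigoplus_{\alpha\in\Gamma}\Fb x_\alpha,$$
where $\Gamma$ is a set of $\delta$ roots, all negative on $\lambda$.

If $\delta>0$, let $-i$ be the least value of $\lambda$ on $\Gamma$, and call a root of $\Gamma$ \textbf{lowest} if it attains this value. Then $\fx\subset\gb_{\geq-i}(\lambda)$. Since $v\in V_{>0}(\lambda)$, property (i) yields
\begin{equation}\label{floor}
L\subset V_{>-i}(\lambda),\quad\text{and hence}\quad L_\mu\subset\Vb_{>-i}(\lambda)\ \text{ for every }\mu.
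\end{equation}

\begin{lemma}[Degeneration Lemma]\label{degen}
If $\mu$ is a cocharacter of $T$ with $P_\mu=P_\lambda$, then $\fx_\mu L_\mu\subset L_\mu$. Moreover,
$$L_\lambda\cap\Vb^{-j\alpha}=\{0\}\qquad\text{for all }\alpha\in\Gamma\text{ and }j\geq1.$$
\end{lemma}

\begin{proof}
Let $x\in\fx$ and $w\in\Lb$ have initial terms $x_0$ and $w_0$ for $\mu$, of degrees $-k$ and $j$. We have $k>0$, because $\gb_{<0}(\mu)=\gb_{<0}(\lambda)$. The space $\Vb_{\geq j}(\mu)$ is admissible, so (ii) provides $\ell\in\Lb$ with $\ell-xw\in\Vb_{\geq j}(\mu)$. Thus $x_0w_0$ is either zero or the initial term of $\ell$. This shows that $\ini_\mu\fx$ stabilizes $\ini_\mu\Lb$. The relation survives the passage to the limit along $\tau$, which proves the first statement.

In particular, $L_\lambda$ is stable under $x_\alpha$ for $\alpha\in\Gamma$. By the representation theory of $\mathfrak{sl}_2$, the map $x_\alpha^j:\Vb^{-j\alpha}\to\Vb^T$ is injective. Since $L_\lambda\cap\Vb^T=\{0\}$ by Lemma \ref{zero}, the second statement follows.
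\end{proof}

\section{Representations in which the roots are weights}\label{roots}

\subsection{Proof of the dimension inequality}

The weights $-j\alpha$, for $\alpha\in\Gamma$ and $j\geq1$, are pairwise distinct and positive on $\lambda$. By the Degeneration Lemma, the $T$-stable space $L_\lambda$ meets each of the corresponding weight spaces trivially. Hence
$$c\ \geq\ \sum_{\alpha\in\Gamma}\sum_{j\geq1}\dim\Vb^{-j\alpha}\ \geq\ m(V)\,\delta\ \geq\ m(V)\,e.$$
Together with \eqref{count}, this gives
$$\dim L+\bigl(m(V)-1\bigr)e\leq\dim V_{>0}(\lambda).$$
This proves Theorem \ref{bound}; for its last assertion, take $\Lambda=\{\lambda_0\}$.

If $m(V)\geq2$ and $L$ is optimal, then $\dim L\geq d(V)$ forces $e=0$, and so $L=V_{>0}(\lambda)$. This proves case (a) of Theorem \ref{main}.

\subsection{Orthogonal representations}

For an orthogonal representation, the dimension bound needs no hypothesis on the weights. The argument is the trace orthogonality argument of \cite{MOR,MR,dSP1}.

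\begin{lemma}\label{ortho}
Assume that $V$ is orthogonal. The optimal subspaces have dimension
$$d(V)=\tfrac12\bigl(\dim V-\dim V^S\bigr).$$
If $L$ is optimal and $\mu$ is a generic cocharacter of any maximal split torus, then:
\begin{enumerate}[(a)]
\item for $j>0$, the parts of degrees $j$ and $-j$ of $\ini_\mu L$ have dimensions adding up to $\dim V_j(\mu)$;
\item $L^\bot\cap V_{>0}(\mu)\subset L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form puts $V_j(\mu)$ and $V_{-j}(\mu)$ in duality, so $\dim V_{>0}(\mu)$ equals $\frac12(\dim V-\dim V^S)$ for every generic $\mu$. Let $L$ be nilpotent. Then $\ini_\mu L$ is nilpotent, hence totally isotropic, and its part of degree $0$ vanishes by Lemma \ref{zero}. Its parts of degrees $j$ and $-j$ are orthogonal, so their dimensions add up to at most $\dim V_j(\mu)$. Summing over $j>0$ gives the bound, and the case of equality gives (a).

If $L$ is optimal, then $L^\bot\cap V_{>0}(\mu)=(L+V_{\geq0}(\mu))^\bot$ has dimension
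$$d(V)-\dim L+\dim\bigl(L\cap V_{\geq0}(\mu)\bigr)=\dim\bigl(L\cap V_{>0}(\mu)\bigr).$$
It contains $L\cap V_{>0}(\mu)$, and (b) follows.
\end{proof}

We can now prove case (b) of Theorem \ref{main}. Let $L$ be optimal and suppose that $\delta>0$. By \eqref{floor}, the space $\ini_\lambda L$ is zero in degree $-i$. By Lemma \ref{ortho}(a), it contains all of $V_i(\lambda)$. If $\alpha\in\Gamma$ is a lowest root, it follows that $L_\lambda$ contains the non-zero space $\Vb^{-\alpha}$. This contradicts the Degeneration Lemma. Hence $\delta=0$ and $L=V_{>0}(\lambda)$.

\section{Highest weights far from the walls}\label{deep}

In this section we prove case (c) of Theorem \ref{main}. Zero need not be a weight, so the argument of Section \ref{roots} is not available. Instead we use the length of the root strings to replace $\lambda$ by a better cocharacter. Put $N:=|\Phi|/2$ and $K:=2N+2$.

\begin{claim}\label{long}
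For every weight $\chi$ of $V$ and every root $\alpha$, the $\alpha$-string of weights through $\chi$ has at least $K+1$ terms.
\end{claim}

\begin{proof}
Let $\chi$ occur in the irreducible summand $V(\omega)$ of $\Vb$, and let $\rho$ be the half-sum of the positive roots. We work with representations of $\gb$. Since $\omega-K\rho$ is dominant, $V(\omega)$ has the same set of weights as $V(\omega-K\rho)\otimes V(K\rho)$. By Weyl's formula, the character of $V(K\rho)$ is
$$\prod_{\beta>0}\bigl(\mathrm{e}^{K\beta/2}+\mathrm{e}^{(K-2)\beta/2}+\cdots+\mathrm{e}^{-K\beta/2}\bigr).$$
The factor with $\beta=\pm\alpha$ gives the claim.
\end{proof}

Let $L$ be optimal. Then $\dim L\geq\dim V_{>0}(\lambda)$, so \eqref{count} gives $c\leq e\leq N$. We may assume that $\delta>0$. Fix a lowest root $\alpha\in\Gamma$, and consider the rational cocharacter
$$\lambda_1:=\tfrac12(\lambda+s_\alpha\lambda)=\lambda+\tfrac i2\,\alpha^\vee.$$
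Thus $\pair{\chi}{\lambda_1}$ is the mean value of $\lambda$ on the $\alpha$-string through $\chi$.

\begin{claim}\label{gap}
Every weight $\chi$ of $V$ satisfies $\pair{\chi}{\lambda_1}>Ni$ or $\pair{\chi}{\lambda_1}\leq-i$.
\end{claim}

\begin{proof}
Let the $\alpha$-string through $\chi$ be $\chi_0,\dots,\chi_k$, where $\chi_{j+1}=\chi_j+\alpha$ and $k\geq2N+2$. Then
$$\pair{\chi_j}{\lambda}=\pair{\chi}{\lambda_1}+(k/2-j)\,i.$$
Under the reductive subgroup generated by $T$ and the root groups of $\pm\alpha$, the space $\Vb$ has an irreducible direct summand $M$ with weights $\chi_0,\dots,\chi_k$. The projection of $L_\lambda$ to $M$ is stable under $T$ and $x_\alpha$.

If this projection is non-zero, then $\chi_k$ is a weight of $L_\lambda$. By \eqref{floor} we have $\pair{\chi_k}{\lambda}>-i$, so $\pair{\chi}{\lambda_1}>(k/2-1)i\geq Ni$.

If it is zero, then $\dim\bigl(M\cap\Vb_{>0}(\lambda)\bigr)\leq c\leq N$. Hence $\pair{\chi_N}{\lambda}\leq0$, so $\pair{\chi}{\lambda_1}\leq-(k/2-N)i\leq-i$.
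\end{proof}

Choose simple roots for which $\lambda$ is dominant. Let $I$ be the set of simple roots $\gamma$ with $\pair{\gamma}{\lambda}\leq i$, let $W_I$ be the group generated by their reflections, and set
$$\lambda_2:=\sum_{w\in W_I}w\lambda.$$
Every root $\beta$ with $|\pair{\beta}{\lambda}|\leq i$ is a combination of elements of $I$. The cocharacter $\lambda_2$ vanishes on all such combinations. It is positive on the other positive roots, because $W_I$ permutes them and $\lambda$ is positive on them.

\begin{claim}\label{sign}
For every weight $\chi$ of $V$, the numbers $\pair{\chi}{\lambda_1}$ and $\pair{\chi}{\lambda_2}$ are non-zero and have the same sign.
\end{claim}

\begin{proof}
Let $\gamma\in I$. If $N\geq2$, then $|\pair{\gamma}{\lambda_1}|\leq i+\frac32i\leq(N+1)i$. If $N=1$, then $\gamma=-\alpha$ and $\pair{\gamma}{\lambda_1}=0$. In both cases Claim \ref{gap} shows that $\lambda_1$ cannot change sign along a $\gamma$-string of weights. Its sign is therefore constant on the $W_I$-orbit of $\chi$. Since $s_\alpha\in W_I$, we have $\lambda_2=\sum_{w\in W_I}w\lambda_1$, and the claim follows.
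\end{proof}

Put $\mu:=n\lambda_2+\lambda$, where the positive integer $n$ is so large that $\mu$ and $\lambda_2$ have the same sign on every weight of $V$.

\begin{claim}
One has $\Lb\subset\Vb_{>0}(\mu)$.
\end{claim}

\begin{proof}
The properties of $\lambda_2$ show that $P_\mu=P_\lambda$. They also show that $\lambda_2$ acts trivially on $\fx$, whose components have $\lambda$-degrees between $-i$ and $0$. Hence $\fx_\mu=\fx_\lambda$, and the Degeneration Lemma shows that $L_\mu$ is stable under $x_\alpha$.

Let $\chi$ be a weight of $L_\mu$, and suppose that $\pair{\chi}{\lambda_1}\leq-i$. By \eqref{floor} we have $\pair{\chi}{\lambda}>-i$, so $\pair{\chi}{\alpha^\vee}<0$. A power of $x_\alpha$ then maps $\Vb^\chi$ injectively to $\Vb^{s_\alpha\chi}$, and $s_\alpha\chi$ is a weight of $L_\mu$ too. Applying \eqref{floor} to $\chi$ and $s_\alpha\chi$ and taking the mean, we get $\pair{\chi}{\lambda_1}>-i$, a contradiction.

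By Claims \ref{gap} and \ref{sign}, all the weights of $L_\mu$ are therefore positive on $\mu$. So every non-zero vector of $\Lb$ has an initial term of positive degree.
\end{proof}

By the remark after Theorem \ref{kempf}, $L$ lies in a standard subspace. Being optimal, it equals that subspace. The proof of Theorem \ref{main} is complete.

\section{Limits of the Gerstenhaber property}\label{examples}

\subsection{Two small examples}

For $\SL_n$ acting on $\F^n$, with $n\geq2$, all vectors are nilpotent, whereas $d(V)=n-1$. So Theorem \ref{bound} needs a hypothesis on $V$.

Next let $G=\GL_2$ and
$$V=\mathfrak{sl}_2^{\oplus m}\oplus\F^2\oplus{\det}^{-1},\qquad m\geq1.$$
Here $m(V)=m$ and $d(V)=m+2$. The submodule $L=\F^2\oplus\det^{-1}$ is nilpotent, since each of its vectors is conjugate to one that is sent to zero by $\operatorname{diag}(t,t^{-2})$. Its three weights add up to zero, so it lies in no standard subspace. As $\dim L=d(V)-m+1$, the coefficient $m(V)-1$ in Theorem \ref{bound} is best possible. The case $m=1$ shows that orthogonality cannot be omitted from Theorem \ref{main}(b).

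\subsection{Non-standard optimal subspaces of orthogonal representations}

\begin{prop}\label{exotic}
Assume that $\F$ is algebraically closed and $V$ is orthogonal. Let $\alpha$ be a root and $\chi$ a weight with $\pair{\chi}{\alpha^\vee}=1$, spanning a plane $\Pi$. Assume that the only roots in $\Pi$ are $\pm\alpha$, and that the only non-zero weights in $\Pi$ are $\pm\chi$ and $\pm(\chi-\alpha)$, each with multiplicity one. Then $V$ does not have the Gerstenhaber property.
\end{prop}

\begin{proof}
Take a cocharacter $\mu$ of $T$ that vanishes on $\Pi$ and on no weight outside $\Pi$. Then $V_0(\mu)=V^T\oplus U\oplus U'$, where
$$U=V^\chi\oplus V^{\chi-\alpha}\qquad\text{and}\qquad U'=V^{\alpha-\chi}\oplus V^{-\chi}.$$
Both $U$ and $U'$ are natural representations of the group $\SL_2$ attached to $\alpha$. Let $D$ be the graph of an $\SL_2$-isomorphism from $U$ to $U'$, and set $L:=V_{>0}(\mu)\oplus D$.

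This $\SL_2$ preserves $V_{>0}(\mu)$, and it can move any vector of $D$ into $V^\chi\oplus V^{\alpha-\chi}$. Hence $L\subset\SL_2\cdot V_{>0}(n\mu+\alpha^\vee)$ for large $n$, and $L$ is nilpotent. Its dimension is $\frac12(\dim V-\dim V^T)$, so it is optimal by Lemma \ref{ortho}.

The space $L$ is stable under the torus $T':=(\ker(2\chi-\alpha))^\circ$, but not under $T$. No root is proportional to $2\chi-\alpha$, so $T$ is the only maximal torus containing $T'$. Every parabolic subgroup containing $T'$ therefore contains $T$. Thus the stabilizer of $L$ is not parabolic, and $L$ is not standard.
\end{proof}

For instance, take the irreducible representation of $\SO_{2n}$, $n\geq4$, with highest weight $\chi=2k\varepsilon_1+\varepsilon_2$, $k\geq1$, and take $\alpha=\varepsilon_2-\varepsilon_3$. The points of $\Pi$ are the vectors $(2k(x+y),x,y,0,\dots,0)$. The coordinates of a weight are integers with odd sum, and their absolute values add up to at most $2k+1$. This forces $|x|+|y|=1$, and the proposition applies. So a fixed simple group can have arbitrarily large irreducible representations without the property.

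\section{Irreducible representations of adjoint simple groups}\label{adjoint}

We finish with Theorem \ref{simple}. Here $\F$ is algebraically closed, $G$ is adjoint simple, and $V$ is irreducible with highest weight $\omega\neq0$ in the root lattice. The trivial representation needs no proof. We use the following standard facts.
\begin{itemize}
\item The dominant weights of $V$ are the dominant $\chi\leq\omega$, and their multiplicities do not increase as $\chi$ goes up in this order.
\item The highest short root is the least non-zero dominant element of the root lattice \cite{Stem}.
\item If $V$ is self-dual then it is orthogonal, because the centre acts trivially.
\end{itemize}

\subsection{When some root is not a weight}

Comparing $\omega$ with the highest root, one finds that this happens exactly for $\omega_1$ in type $B_n$, for $\omega_{2k}$ in type $C_n$ with $n\geq3$, for the representation of dimension $26$ of $F_4$, and for that of dimension $7$ of $G_2$. All of them are orthogonal, so Lemma \ref{ortho} gives the dimension bound.

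\medskip
\noindent\textbf{Type $B_n$.} The null cone is the isotropic quadric, and every maximal totally isotropic subspace is standard.

\medskip
\noindent\textbf{Type $G_2$.} The null cone is again the quadric. Its $3$-dimensional subspaces form a variety of dimension $6$. The standard ones are the conjugates of the sum of the weight spaces of the positive short roots. This sum is stable under a maximal parabolic subgroup, so its conjugates form a variety of dimension $5$. The property fails.

\medskip
\noindent\textbf{Type $C_n$, with $k\geq2$.} The weights have coordinates in $\{0,\pm1\}$, an even number of which are non-zero. Proposition \ref{exotic} applies with $\chi=\varepsilon_1+\cdots+\varepsilon_{2k}$ and $\alpha=2\varepsilon_1$. The property fails.

\medskip
\noindent\textbf{Type $C_n$ with $k=1$, and type $F_4$.} The first case is known \cite[Theorem 1.9]{dSP1}. The idea of \cite{MOR,BO,dSP1}, which is to prove stability under squares, handles both. In both cases $V$ is the trace zero part of a simple Jordan algebra $J$ on which $G$ acts by automorphisms, and $\g$ is the derivation algebra of $J$.

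Let $L$ be optimal and $x\in L$. The invariants $\tr(y^2)$ and $\tr(y^3)$ vanish on $L$. Hence $x^2\in V$ and, by polarization, $x^2\in L^\bot$. Choose a generic $\mu$ with $x\in V_{>0}(\mu)$. Then $x^2\in V_{>0}(\mu)$, so $x^2\in L$ by Lemma \ref{ortho}(b). Thus $L$ is a nil subalgebra of $J$. By Albert's theorem \cite[Chapter IV]{Schafer}, the multiplication operators $R_x$ of $J$, for $x\in L$, generate a nilpotent associative algebra.

The space $\fs:=\g\oplus R_V$ is a simple Lie subalgebra of $\mathfrak{gl}(J)$, of type $A_{2n-1}$ or $E_6$. It has an involution $\sigma$ equal to $1$ on $\g$ and to $-1$ on $R_V$. The Lie algebra generated by $R_L$ consists of nilpotent operators, so it lies in the nilradical of a Borel subalgebra of $\fs$. A basis of $R_L$ is therefore a nilpotent vector of $\fs^{\oplus r}$ for the adjoint group $H$ of $\fs$, where $r=\dim L$.

Let $H\rtimes\langle\sigma\rangle$ act on $\fs^{\oplus r}$, with $\sigma$ acting as $-\sigma$. Our vector is fixed by this element. By Luna's theorem \cite{Luna}, a nilpotent vector fixed by a finite subgroup is also nilpotent for the centralizer of that subgroup. Here the centralizer has Lie algebra $\g$. So a basis of $L$ is a nilpotent vector of $V^{\oplus r}$ for $G$, and $L$ is standard by Theorem \ref{kempf}.

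\subsection{When every root is a weight}

The dimension bound is now Theorem \ref{bound}. By Theorem \ref{main}, we may assume that $V$ is not self-dual and that $m(V)=1$. The next lemma could be read off the known classifications of weights of multiplicity one; we give a direct proof.

\begin{lemma}
Under these assumptions, $G=\operatorname{PGL}_n$, and $V$ or its dual is the space of forms of degree $n$ in $n$ variables.
\end{lemma}

\begin{proof}
Since $V$ is not self-dual, the type is $A_l$, $D_l$ with $l\geq5$ odd, or $E_6$. All roots have the same length, and the highest root $\theta$ has multiplicity one. Hence every non-zero weight has multiplicity one. Recall that if $\omega-\chi$ is supported on a subdiagram, the multiplicity of $\chi$ can be computed in the corresponding Levi subgroup.

Suppose that $\omega$ has at least two non-zero Dynkin labels. Take a path with $r\geq2$ nodes whose labels are non-zero exactly at its two ends. Subtracting the $r$ corresponding simple roots from $\omega$ gives a weight of multiplicity $r$, which must be zero. Then $\omega$ is a root and $V=\g$ is self-dual, a contradiction.

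So $\omega=a\omega_j$, where $\omega_j$ is not self-dual. No such $\omega_j$ lies in the root lattice, and hence $a\geq2$. Unless $j$ is an end node in type $A$, it is the node of the natural representation in a subdiagram of type $D_r$ with $r\geq3$. Indeed, take $D_3=A_3$ if $j$ has two neighbours, $D_4$ for a spin node, and $D_5$ for the end nodes $1$ and $6$ of $E_6$. In the representation of $D_r$ with highest weight $a\varepsilon_1$, the weight $(a-2)\varepsilon_1$ has multiplicity $r-1\geq2$. The corresponding weight of $V$ must be zero. A non-zero dominant weight involves all the simple roots, so the subdiagram is the whole diagram. Then $V$ is self-dual, a contradiction again.

Hence, up to duality, $V$ is the space of forms of degree $a$ in $n$ variables, and $n$ divides $a$. If $a\geq2n$, then $2\theta$ is a weight and $m(V)\geq2$. So $a=n$.
\end{proof}

The two dual representations differ by an automorphism of $G$, so it suffices to treat the forms. We let $\SL_n$ act on them. The next proof uses the Hasse invariant, in the manner of Fedder's criterion \cite{Fedder}.

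\begin{lemma}\label{hasse}
Let $M$ be a nilpotent space of forms of degree $n$ in $x_1,\dots,x_n$ that is spanned by monomials. Then $M\subset V_{>0}(\mu)$ for some diagonal cocharacter $\mu$.
\end{lemma}

\begin{proof}
Let $A$ be the set of exponents of these monomials. If there is no such $\mu$, then $(1,\dots,1)=\sum_{a\in A}r_aa$ for some rational numbers $r_a\geq0$ with sum $1$. By Dirichlet's theorem, there is a prime $p$ such that all the $k_a:=(p-1)r_a$ are integers.

For a form $f$, let $h(f)$ be the coefficient of $(x_1\cdots x_n)^{p-1}$ in $f^{p-1}$. Then $h(\sum_a t_ax^a)$ is an integral polynomial of degree $p-1$ in the $t_a$. Its coefficient on $\prod t_a^{k_a}$ is $(p-1)!/\prod k_a!$, which is prime to $p$. As the degree is less than $p$, some $f\in M$ with integer coefficients satisfies $h(f)\not\equiv0\pmod p$. This condition means that $f^{p-1}$ is not in the ideal $(x_1^p,\dots,x_n^p)$ modulo $p$, so it is invariant under $\SL_n(\Z)$.

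On the other hand, $f$ is nilpotent. Let $B$ be the standard Borel subgroup. By Theorem \ref{kempf} over $\Q$, we have $f\in gV_{>0}(\mu)$ for some $g\in\SL_n(\Q)$ and some diagonal $\mu$ with $B\subset P_\mu$. Since $\SL_n(\Q)=\SL_n(\Z)B(\Q)$, we can take $g\in\SL_n(\Z)$. All the monomials of $(g^{-1}f)^{p-1}$ have positive $\mu$-degree, so $h(g^{-1}f)=0$. This is a contradiction.
\end{proof}

Let $L$ be optimal, with the notation of Section \ref{setup}, and suppose that $\delta>0$. Let $\alpha\in\Gamma$ be a lowest root. Then $\alpha$ is not a weight of $L_\lambda$, by \eqref{floor}, and neither is $-\alpha$, by the Degeneration Lemma.

The weight spaces of $V$ are lines, so $L_\lambda$ is spanned by monomials in coordinates that diagonalize $T$. Lemma \ref{hasse} gives $L_\lambda\subset V_{>0}(\mu)$ for a cocharacter $\mu$ of $T$, which we can perturb so that $\pair{\alpha}{\mu}\neq0$. As $\dim L_\lambda=d(V)$, the inclusion is an equality. Then $\alpha$ or $-\alpha$ is a weight of $L_\lambda$, a contradiction. Hence $\delta=0$ and $L$ is standard.

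\subsection{Reducible representations in types $A$, $D$ and $E$}

Nilpotent vectors have no component in $V^G$, so we can discard the trivial summands. In these types, every root is a weight of each remaining irreducible summand. If at most one summand remains, we are in a case already treated. Otherwise $m(V)\geq2$, and Theorem \ref{main}(a) applies. This completes the proof of Theorem \ref{simple}.

\end{document}
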